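\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\dV}{\mathrm{dV}}

\title{Scaling asymptotics in Berezin-Toeplitz quantization\\
up to the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
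\maketitle

\begin{abstract}
We extend Paoletti's scaling asymptotics for the kernel of a quantized
Hamiltonian flow from bounded times to times that grow with the tensor power $k$.
For every smooth Hamiltonian, they hold along every Lyapunov regular orbit up to
time $(1-\epsilon)\lambda^{-1}\log k$, where $\lambda$ is the top Lyapunov
exponent of the orbit. They hold uniformly on phase space up to time
$(\frac13-\epsilon)\lambda_{\max}^{-1}\log k$, where $\lambda_{\max}$ is the
maximal expansion rate. Both constants, $1$ and $\frac13$, are optimal. We also
obtain a formula of Kirillov type for the trace, valid uniformly on a fixed
neighborhood of any very clean period, with no hypothesis on the critical points
of the Hamiltonian.
\end{abstract}

\section{Introduction}

\subsection{Preamble}

Let $U_{\tau,k}$ be the Berezin-Toeplitz quantization, at $\hbar=1/k$, of the
Hamiltonian flow of a function $f$ on a compact K\"ahler manifold $M$. In
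\cite[Theorem 2.1]{pao}, building on \cite{pao0}, Paoletti expanded the kernel of
$U_{\tau_0+\tau/\sqrt k,\,k}$ near the graph of the flow at time $\tau_0$. The
leading term is a Gaussian determined by the linearized dynamics. In that theorem
$\tau_0$ is fixed, and the rescaled displacements in phase space and time are
$O(k^{1/9})$.

Bounded times are by now well understood \cite{ch}, \cite{zz}, \cite{ioos}. The
most complete result is that of Charles and Le Floch \cite{clf}, which we take as
our starting point. Our question is for how long the expansion survives when
$\tau_0\to+\infty$ with $k$. Since the leading term may decay exponentially in
$\tau_0$, all errors will be measured relative to its amplitude. We prove a
general expansion (Theorem \ref{thm:main}) and deduce the following.
\begin{itemize}
\item At every Lyapunov regular point $m$, hence almost everywhere for every
invariant probability measure, the expansion holds for $\tau_0\le B\log k$ as soon
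as $B\lambda(m)<1$ (Theorem \ref{thm:regular}). No hyperbolicity is assumed. For
$B\lambda(m)>1$, even the predicted order of magnitude can be wrong (Proposition
\ref{prop:sharp1}).
\item The expansion holds uniformly on $M$ as soon as $B\lambda_{\max}<1/3$
(Corollary \ref{cor:uniform}), and $1/3$ cannot be increased (Proposition
\ref{prop:sharp3}).
\end{itemize}
We call $\lambda(m)^{-1}\log k$ the Ehrenfest time; some authors give this name to
half of it.

The closest results on long times concern wave packets in $\R^{d}$. Combescure and
Robert \cite{cr} approximate them by Gaussians up to time
$|\log\hbar|/(6\lambda_{\max})$; see also \cite{hj}. Pairing a forward with a
backward packet doubles this time, so that the sufficiency of $1/3$ is to be
expected from their work. Taboada \cite{tab} follows packets for longer times near
a normally hyperbolic invariant submanifold, and past
$|\log\hbar|/(2\lambda_{\max})$ when escaping trajectories do not return. For
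Anosov systems, trace formulae at logarithmic times are due to Faure \cite{faure}
and Moy \cite{moy}. As in these works, we cut the propagator into $O(\log k)$
factors and localize along classical trajectories. In place of hyperbolicity and
normal forms, we use one estimate for the linearized flow with both endpoints
prescribed.

The second part deals with traces. Theorem 5.1 of \cite{pao} expands the trace at
time $\tau_0+\tau/\sqrt k$ for $k^{-1/9}\lesssim|\tau|\lesssim k^{1/9}$, when
$\tau_0$ is a very clean period and $f$ is Morse-Bott on the fixed locus. Our
Theorem \ref{thm:trace} drops the Morse-Bott condition and covers the whole range
$|\tau|\le s_0\sqrt k$. It is also the tool by which we show that the Ehrenfest
time is optimal.

\subsection{The geometric setting and the contact flow}

We keep the conventions of \cite{pao}. Let $L$ be a positive Hermitian holomorphic
line bundle, with curvature $-2i\omega$, on a compact connected complex manifold
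$M$ of dimension $d$. We give $M$ the metric $\omega(\cdot,J\cdot)$ and the volume
$\dV_M=\omega^d/d!$. Let $\pi:X\to M$ be the unit circle bundle of $L^\vee$, with
connection form $\alpha$, so that $d\alpha=2\pi^*\omega$. It carries the invariant
measure that projects to $\dV_M$. Sections of $L^{\otimes k}$ are identified with
functions of weight $k$ on $X$, and $\Pi_k$ is the orthogonal projector onto the
holomorphic ones. An operator and its kernel are denoted by the same letter.

Given $f\in\mathcal C^\infty(M;\R)$, define $\upsilon_f$ by
$2\omega(\upsilon_f,\cdot)=df$, and let $\phi^M$ be its flow. If
$\upsilon_f^\sharp$ is the horizontal lift, the flow $\phi^X$ of
$\upsilon_f^\sharp-f\,\partial_\theta$ preserves $\alpha$. We write
$$m_t=\phi^M_{-t}(m),\qquad x_t=\phi^X_{-t}(x),\qquad m=\pi(x).$$

\subsection{Toeplitz operators and quantum evolution}

A \emph{symbol} on a manifold $Y$ is a smooth function of
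$(y,\hbar)\in Y\times[0,1]$, to be evaluated at $\hbar=1/k$. By Borel's lemma,
every asymptotic series $\sum_j k^{-j}a_j(y)$ is represented by a symbol.

\begin{defn}
Let $\mathbf f$ be a real symbol on $M$ with $\mathbf f(\cdot,0)=f$. Let $\brho$
be a symbol on $\R\times M$, bounded together with each of its derivatives. We set
$\varrho_\tau=\brho(\tau,\cdot,0)$ and
$$T_k=\Pi_k\,\mathbf f(\cdot,1/k)\,\Pi_k,\qquad
P_{\tau,k}=e^{ik\tau T_k}\,\Pi_k,\qquad
U_{\tau,k}=\Pi_k\,\brho(\tau,\cdot,1/k)\,P_{\tau,k}.$$
\end{defn}

\begin{rem}
On bounded time intervals, and up to $O(k^{-\infty})$, these are the operators
$R_\tau\circ(\phi^X_{-\tau})^*\circ\Pi_k$ of \cite{pao}. Indeed, $P_{\tau,k}$ and
$\Pi_k(\phi^X_{-\tau})^*\Pi_k$ are elliptic quantizations of the same contact
transformation, and so differ by an elliptic Toeplitz factor (see \cite{z},
\cite{ch}, \cite{zz}, \cite{ioos}). This fact serves only for comparison with
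\cite{pao} and is not used in the proofs.
\end{rem}

\part{Local scaling asymptotics}

\section{Near-graph asymptotics at long times}

\subsection{Preliminaries}

Below, $O(j)$ stands for a smooth function vanishing to order $j$ at the origin,
and $c,C$ are positive constants that may change from line to line.

\subsubsection{Heisenberg local coordinates}

Let $\omega_0$ be the standard symplectic form of $\C^d=\R^{2d}$. Given $x\in X$,
choose a holomorphic chart $v\mapsto m+v$ centered at $m$ in which
$\omega_m=\omega_0$. Choose also a holomorphic frame $e$ of $L^\vee$ with $e(0)=x$
and $\log\|e(v)\|^2=\|v\|^2+O(3)$. The associated Heisenberg local coordinates
\cite{sz} are
$$x+(\theta,v)=e^{i\theta}\,e(v)/\|e(v)\|,\qquad x+v=x+(0,v).$$
In these coordinates
\begin{equation}\label{eq:alpha}
\alpha=d\theta+\beta_v(v,dv),\qquad \beta_0=\omega_0,
\end{equation}
where $\beta_v$ is a real bilinear form, smooth in $v$. Locally on $M$, the
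coordinates can be chosen to depend smoothly and $S^1$-equivariantly on $x$. We
fix finitely many such families, defined near compact sets that cover $M$, and
always take our coordinates from them.

\subsubsection{Poincar\'e type data}

Let $\psi_2(u,w)=-i\omega_0(u,w)-\frac12\|u-w\|^2$. For a symplectic matrix $A$,
put $\nu_A=\det(I+A^tA)^{1/2}$. The quadratic form $\cS_A$ of \cite{pao0},
\cite{pao} is given by the Gaussian integral
\begin{equation}\label{eq:SA}
e^{\cS_A(u,w)}=\frac{\nu_A}{(2\pi)^d}\int_{\R^{2d}}e^{\psi_2(u,v)+\psi_2(Av,w)}\,dv .
\end{equation}
It follows that $\cS_A(u,Au)=0$, and that
$\cS_A+\frac12\|u\|^2+\frac12\|w\|^2$ is holomorphic in $(u,\bar w)$. These two
properties characterize $\cS_A$, because the graph of $A$ is Lagrangian, hence
maximally totally real, in $\C^d\times\overline{\C^d}$. Taking absolute values in
(\ref{eq:SA}) gives
\begin{equation}\label{eq:ReS}
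\Re\cS_A(u,w)\le-\frac12\min_v\left(\|v-u\|^2+\|Av-w\|^2\right)
\le-\frac{\|Au-w\|^2}{2(1+\|A\|^2)}.
\end{equation}
We also set
$$\Gamma_A(u,w,\xi)=\cS_A(u,w+\xi)+i\,\omega_0(\xi,w).$$
When $A$ is the matrix of $d_m\phi^M_{-t}$ in coordinates centered at $x$ and
$x_t$, we write $\nu(t,m)$, $\cS_{t,m}$ and $\Gamma_{t,m}$.

\subsubsection{The propagator at bounded times}

We use the following result of Charles and Le Floch (\cite{clf}, Theorem 1.1 and
its complete form in terms of Lagrangian states; see also \cite{ch}), transcribed
to the circle bundle.

\begin{thm}[\cite{clf}]\label{thm:clf}
There are a smooth function $\cE_t(x,y)$ on $\R\times X\times X$, of weight $1$ in
$x$ and $-1$ in $y$, and a symbol $a$ on $\R\times M\times M$, such that
\begin{equation}\label{eq:clf}
P_{t,k}(x,y)=\left(\frac k\pi\right)^d\cE_t(x,y)^k\,
a\big(t,\pi(x),\pi(y),1/k\big)+O(k^{-\infty})
\end{equation}
uniformly for bounded $t$. Moreover:
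\begin{enumerate}
\item $\cE_t(x,x_t)=1$, and $|\cE_t(x,y)|<1$ if $\pi(y)\ne m_t$;
\item as a section of $L\boxtimes\overline L$ over $M\times\overline M$, $\cE_t$
is holomorphic to infinite order along the graph of $\phi^M_{-t}$;
\item $\fa(t,m):=a(t,m,m_t,0)$ satisfies $\fa(0,m)=1$ and
$|\fa(t,m)|^2=2^d/\nu(t,m)$.
\end{enumerate}
\end{thm}

The argument of $\fa$ is also computed in \cite{clf}. Both parts of the paper rest
on the following exact expression for the phase.

\begin{lem}\label{lem:phase}
Let $t$ vary in a bounded interval.
\begin{enumerate}
\item[(a)] We have $|\cE_t(x,y)|\le\exp\left(-c\,\dist(m_t,\pi(y))^2\right)$.
\item[(b)] For small $s,u,w$,
$$\cE_{t+s}(x+u,x_t+w)=\exp\Big(isf(m)+
\Gamma^{s,u,w}_{t,x}\big(u,w,s\,\upsilon_f(m_t)\big)\Big).$$
Here $\Gamma^{s,u,w}_{t,x}$ is a complex quadratic form on $(\R^{2d})^3$, whose
coefficients are smooth in $(t,x,s,u,w)$, and $\Gamma^{0,0,0}_{t,x}=\Gamma_{t,m}$.
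\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_t(u,w)=\log\cE_t(x+u,x_t+w)$, and write
$(x+u)_t=x_t+(\vartheta(u),Au+O(2))$. Since the flow preserves $\alpha$ and $A$ is
symplectic, (\ref{eq:alpha}) gives $\vartheta=O(3)$. Hence
$\ell_t(u,Au+O(2))=O(3)$. On the other hand, the Taylor polynomial of order two of
$\ell_t+\frac12\|u\|^2+\frac12\|w\|^2$ is holomorphic in $(u,\bar w)$. As the
graph of $A$ is maximally totally real, the linear part of $\ell_t$ vanishes, and
then
\begin{equation}\label{eq:ell}
\ell_t=\cS_{t,m}+O(3).
\end{equation}
Now (a) follows from (\ref{eq:ReS}) with $u=0$, and compactness.

For (b), put $y=x_t$ and $\xi=s\upsilon_f(m_t)$, and write
$y_s=y+(\theta(s),\zeta(s))$. The field $\upsilon_f$ is invariant under its flow,
so $\dot\zeta(s)=-D_s\,\upsilon_f(m_t)$, where $D_s$ is the matrix of
$d_{m_t}\phi^M_{-s}$ in the chart at $y$. Thus
$$\zeta(s)=-G_s\xi,\qquad G_s=\int_0^1D_{rs}\,dr,\qquad G_0=I.$$
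From $\alpha(\dot y_s)=f(m)$ and (\ref{eq:alpha}) we obtain
$$\theta(s)=sf(m)-\int_0^1r\,\beta_{\zeta(rs)}(G_{rs}\xi,D_{rs}\xi)\,dr .$$
The integral is a quadratic form in $\xi$ with smooth coefficients. At $s=0$ this
form is $\frac12\omega_0(\xi,\xi)=0$.

We now change the center. For small independent $\zeta$ and $w$, write
$y+w=(y+\zeta)+(\vartheta',w')$. Then $w'=w$ if $\zeta=0$, and $(\vartheta',w')=0$
if $w=\zeta$; in particular $w'=w-\zeta+O(2)$. Comparing (\ref{eq:alpha}) in the
two charts gives $d_w\vartheta'=\omega_0(\zeta,dw)+O(2)$, whence
$\vartheta'=\omega_0(\zeta,w)+O(3)$. By equivariance, with $\zeta=\zeta(s)$,
$$\cE_{t+s}(x+u,y+w)=\exp\big(i\theta(s)-i\vartheta'+\ell_{t+s}(u,w')\big).$$
For each $s$, the function $-i\vartheta'+\ell_{t+s}(u,w')$ of $(u,w,\zeta)$
vanishes to second order at the origin. By Taylor's formula it is a quadratic form
in $(u,w,\zeta)$ with smooth coefficients. At $s=0$ and at the origin, this form
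is $-i\omega_0(\zeta,w)+\cS_{t,m}(u,w-\zeta)$. Substituting $\zeta=-G_s\xi$
proves (b).
\end{proof}

\subsubsection{The type of an orbit segment}

Let $D(t,t'):T_{m_{t'}}M\to T_{m_t}M$ be the differential of $\phi^M_{t'-t}$.

\begin{defn}
Let $K,\kappa\ge1$ and $\lambda\ge0$. The segment $(m_t)_{0\le t\le\tau_0}$ has
\emph{type} $(K,\lambda,\kappa)$ if
\begin{equation}\label{eq:type1}
\|D(t,t')\|\le K\,e^{\lambda|t-t'|}\qquad(0\le t,t'\le\tau_0),
\end{equation}
and if, for all $0=t_0\le t_1\le\dots\le t_n=\tau_0$ and $v_j\in T_{m_{t_j}}M$,
\begin{equation}\label{eq:type2}
\max_j\|v_j\|\le\kappa\Big(\|v_0\|+\|v_n\|+
\sum_{j=1}^n\|v_j-D(t_j,t_{j-1})v_{j-1}\|\Big).
\end{equation}
\end{defn}

If $e_j=v_j-D(t_j,t_{j-1})v_{j-1}$, then
\begin{equation}\label{eq:duhamel}
v_j=D(t_j,0)v_0+\sum_{i\le j}D(t_j,t_i)e_i
=D(t_j,\tau_0)v_n-\sum_{i>j}D(t_j,t_i)e_i .
\end{equation}

\begin{rem}\label{rem:kappa}
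Use the first expression in (\ref{eq:duhamel}) when $t_j\le\tau_0/2$, and the
second otherwise. This shows that (\ref{eq:type1}) implies (\ref{eq:type2}) with
$\kappa=Ke^{\lambda\tau_0/2}$. Along regular orbits a subexponential $\kappa$ will
do, and this is what leads to the Ehrenfest time.
\end{rem}

\subsection{The local scaling asymptotics}

\subsubsection{Localization near the orbit}

Fix $0=t_0\le\dots\le t_n=\tau_0$ with $n\ge2$ and $t_j-t_{j-1}\le1$. Call
$(p_0,\dots,p_n)\in M^{n+1}$ a \emph{$\delta$-chain} if all the distances
$$\dist(p_0,m),\qquad\dist(p_n,m_{\tau_0}),\qquad
\dist\big(p_j,(p_{j-1})_{t_j-t_{j-1}}\big)$$
are at most $\delta$.

\begin{lem}\label{lem:chain}
There is a constant $C_1\ge2$, independent of the segment and of the subdivision,
with the following property. If the segment has type $(K,\lambda,\kappa)$ and
$C_1n^2K(K+\kappa)\,\delta\,e^{\lambda\tau_0/2}\le1$, then every $\delta$-chain
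satisfies $p_j=m_{t_j}+v_j$ with $\|v_j\|\le C_1n\kappa\delta$.
\end{lem}

\begin{proof}
If one of $p_{j-1},p_j$ is close enough to the corresponding point of the orbit,
then both lie in the coordinate charts. By Taylor's formula there is a constant
$C\ge1$, fixed in this proof, such that in this case
$$\|e_j\|\le C\big(\delta+\min(\|v_{j-1}\|,\|v_j\|)^2\big).$$
We may also assume that $\|v_0\|,\|v_n\|\le C\delta$. Put
$\sigma=3CnK\delta e^{\lambda\tau_0/2}$. If $C_1$ is large, then $\sigma$ is small
and $3Cn(K+\kappa)\sigma\le1$.

We claim that $\|v_j\|\le3CnK\delta e^{\lambda t_j}\le\sigma$ whenever
$t_j\le\tau_0/2$. If this holds for the indices below $j$, then
$\|v_{i-1}\|^2\le3CnK\sigma\delta e^{\lambda t_i}$ for $i\le j$. Hence
(\ref{eq:duhamel}) gives
$$\|v_j\|\le CK\delta e^{\lambda t_j}\left(1+n+3Cn^2K\sigma\right)
\le3CnK\delta e^{\lambda t_j},$$
and the claim follows by induction. The same induction run backwards from $j=n$,
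with the second expression in (\ref{eq:duhamel}), handles $t_j>\tau_0/2$. Thus
$V:=\max_j\|v_j\|\le\sigma$. Now (\ref{eq:type2}) yields
$$V\le C\kappa\big((n+2)\delta+n\sigma V\big)\le2Cn\kappa\delta+V/3,$$
so that $V\le3Cn\kappa\delta$.
\end{proof}

\subsubsection{The near-graph asymptotic expansion}

For $z=(u,w,\tau)\in T_mM\times T_{m_{\tau_0}}M\times\R$, set $R=1+\|z\|$ and
$$\Gamma(z)=\cS_{\tau_0,m}\big(u,w+\tau\upsilon_f(m_{\tau_0})\big)
+i\tau\,\omega\big(\upsilon_f(m_{\tau_0}),w\big).$$

\begin{thm}\label{thm:main}
For $x\in X$ and $\tau_0\ge0$ there are polynomials $b_j(z)$, independent of $k$,
of degree $\le3j$ and parity $j$, with $b_0=\varrho_{\tau_0}(m)$, for which the
following holds. Fix $B,\epsilon>0$ and $N,N'\ge1$. Suppose that
$(m_t)_{0\le t\le\tau_0}$ has type $(K,\lambda,\kappa)$ and that
\begin{equation}\label{eq:range}
\tau_0\le B\log k,\qquad\kappa R\le k^{\frac16-\epsilon},\qquad
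K(K+\kappa)\,R\,e^{\lambda\tau_0/2}\le k^{\frac12-\epsilon}.
\end{equation}
Put $\Lambda=(2+\tau_0)^4\kappa^3R^3$. Then $|b_j(z)|\le C_j\Lambda^j$, and as
$k\to+\infty$
\begin{multline}\label{eq:main}
U_{\tau_0+\frac{\tau}{\sqrt k},\,k}
\left(x+\frac u{\sqrt k},\,x_{\tau_0}+\frac w{\sqrt k}\right)
=\left(\frac k\pi\right)^de^{i\tau\sqrt k f(m)}\,\fa(\tau_0,m)\\
\cdot\left\{e^{\Gamma(z)}\left[\sum_{j=0}^{N-1}k^{-j/2}\,b_j(z)
+O\left(k^{-N/2}\Lambda^N\right)\right]+O\big(k^{-N'}\big)\right\}.
\end{multline}
All constants are independent of $x$, $\tau_0$, $z$, $K$, $\lambda$ and $\kappa$.
\end{thm}

By (\ref{eq:range}) we have $k^{-1/2}\Lambda=O(k^{-2\epsilon})$, so that
(\ref{eq:main}) is an asymptotic expansion.

\begin{proof}
Put $h=k^{-1/2}$, $s=h\tau$ and $n=\lfloor\tau_0\rfloor+2$. Let $t_0=0$,
$t_j=j-1$ for $1\le j<n$, and $t_n=\tau_0$. Let $\sigma_j=t_j-t_{j-1}$ for $j<n$,
and $\sigma_n=t_n-t_{n-1}+s$. Since $\sigma_1=0$ and $P_{0,k}=\Pi_k$, the left
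side of (\ref{eq:main}) equals
\begin{equation}\label{eq:product}
\int_{M^{n-1}}\brho(\tau_0+s,p_1,h^2)\prod_{j=1}^nP_{\sigma_j,k}(y_{j-1},y_j)\,
\dV_M(p_1)\cdots\dV_M(p_{n-1}).
\end{equation}
Here $y_0=x+hu$, $y_n=x_{\tau_0}+hw$, and $p_j=\pi(y_j)$; the integrand does not
depend on the choice of $y_1,\dots,y_{n-1}$ in their fibers. As $n=O(\log k)$, any
factor $C^n$ is bounded by a fixed power of $k$.

\medskip\noindent\emph{Step 1: localization.}
By Lemma \ref{lem:phase}(a), the integral of $|P_{\sigma_j,k}|$ in either variable
is bounded by a constant, and the same holds for the main term in (\ref{eq:clf}).
Suppose that one of the kernels in (\ref{eq:product}) is replaced by a function
that is uniformly $O(k^{-\infty})$. Integrating absolute values successively, from
that factor towards the two ends, we bound the result by
$C^n\,O(k^{-\infty})=O(k^{-\infty})$.

We may therefore replace each kernel by its main term. For the same reason we may
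discard any set of points that are not $\delta$-chains, where $\delta=hR\log k$.
Indeed $|s|\le hR$, so at such a point some factor is $O(k^de^{-c\log^2k})$. By
(\ref{eq:range}), Lemma \ref{lem:chain} applies for large $k$. Hence, up to
$O(k^{-\infty})$, we may put $y_j=x_{t_j}+hv_j$ and integrate over the box
$$\mathcal B=\big\{\bv=(v_1,\dots,v_{n-1}):\ \|v_j\|\le\rho\big\},\qquad
\rho=C_1n\kappa R\log k .$$
Note that $hn\rho^3\le k^{-2\epsilon}$ for large $k$.

\medskip\noindent\emph{Step 2: Taylor expansion.}
Set $v_0=u$, $v_n=w+\tau\upsilon_f(m_{\tau_0})$, $A_j=D(t_j,t_{j-1})$, and
$e_j=v_j-A_jv_{j-1}$. The numbers $\fa_j=\fa(t_j-t_{j-1},m_{t_{j-1}})$ satisfy
$c\le|\fa_j|\le1$. By Lemma \ref{lem:phase}(b), the integral over the box is
\begin{equation}\label{eq:box}
\left(\frac k\pi\right)^de^{i\tau\sqrt kf(m)}\,
\frac{\fa_1\cdots\fa_n}{\pi^{d(n-1)}}
\int_{\mathcal B}e^{Q(\bv,z)}\,\cA(h,\bv,z)\,d\bv,
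\end{equation}
where
$$Q=\sum_{j=1}^n\cS_{A_j}(v_{j-1},v_j)
+i\tau\,\omega\big(\upsilon_f(m_{\tau_0}),w\big),$$
and, with $Z_j=(v_{j-1},v_j,\tau)$,
$$\cA=\brho(\tau_0+h\tau,m+hv_1,h^2)\prod_{j=1}^n
e^{h^{-2}r_j(hZ_j)}\,g_j(hZ_j,h^2).$$
The functions $r_j$ and $g_j$ are uniformly bounded in $\mathcal C^\infty$, with
$r_j=O(3)$ and $g_j(0,0)=1$. (The function $g_j$ collects $a/\fa_j$ and the volume
density.)

By (\ref{eq:ReS}),
\begin{equation}\label{eq:ReQ}
\Re Q\le-c\sum_{j=1}^n\|e_j\|^2 .
\end{equation}
The map $\bv\mapsto(e_1,\dots,e_{n-1})$ has Jacobian one, so
$\int|e^Q|\,d\bv\le C^n$.

Let $\sum_lh^l\cA_l(\bv,z)$ be the Taylor series of $\cA$ in $h$. The $l$-th
Taylor coefficient of each of the $n+1$ factors of $\cA$ is a polynomial of degree
$\le3l$ and parity $l$, with bounded coefficients. All factors but the first equal
$1$ at $h=0$. Hence $\cA_l$ has degree $\le3l$ and parity $l$, and the absolute
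values of its coefficients add up to at most $C_ln^l$.

On $\mathcal B$, and for values of $h$ in $[0,k^{-1/2}]$, each factor is bounded
by $C$ and its $l$-th derivative in $h$ by $C_l\rho^{3l}$; here we use
$k^{-1/2}\rho^3\le1$. By the Leibniz rule,
$$\Big|\cA-\sum_{l<l_0}h^l\cA_l\Big|\le C_{l_0}\,C^n\,(hn\rho^3)^{l_0}
\le C_{l_0}\,C^n\,k^{-2\epsilon l_0}\quad\text{on }\mathcal B,$$
where $C$ does not depend on $l_0$.

By (\ref{eq:type2}), $\max_j\|v_j\|\le\kappa\,(CR+\sum_j\|e_j\|)$. This bounds
$\cA_l$ by a power of $k$ times a polynomial in $\sum_j\|e_j\|$. It also shows
that $\max_j\|e_j\|\ge\log k$ outside $\mathcal B$. So, by (\ref{eq:ReQ}), the
integral of $|e^Q\cA_l|$ outside $\mathcal B$ is $O(k^{-\infty})$. We conclude
that (\ref{eq:product}) equals
\begin{equation}\label{eq:prelim}
\left(\frac k\pi\right)^de^{i\tau\sqrt kf(m)}
\Big\{\mathcal Z(z)\sum_{l<l_0}h^l\,b_l(z)+O\big(k^{C'-2\epsilon l_0}\big)\Big\},
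\end{equation}
where $C'$ does not depend on $l_0$ and, with integrals over $\R^{2d(n-1)}$,
$$\mathcal Z(z)=\frac{\fa_1\cdots\fa_n}{\pi^{d(n-1)}}\int e^Q\,d\bv,\qquad
b_l(z)=\frac{\int e^Q\cA_l\,d\bv}{\int e^Q\,d\bv}.$$

\medskip\noindent\emph{Step 3: the coefficients.}
In estimating $b_l$ we cannot afford a factor $C^n$, so we evaluate the Gaussian
integrals exactly. Write
$$Q=-\tfrac12\,\bv^tH\bv+\bv^t\mathbf l(z)+Q(0,z),$$
with $H$ complex symmetric and $\mathbf l$ linear. Only the blocks of
$\mathbf l(z)$ of index $1$ and $n-1$ can be nonzero, and they are $O(R)$. For
complex $\bv$, let $\mathcal D(\bv)$ be the sum $\sum_{j=1}^n\|v_j-A_jv_{j-1}\|^2$
computed with $v_0=v_n=0$. Apply (\ref{eq:ReQ}) at $z=0$ and (\ref{eq:type2}) to
the real and imaginary parts of $\bv$. This gives
$$\Re\big(\bar\bv^tH\bv\big)\ge c\,\mathcal D(\bv),\qquad
\|\bv\|^2\le n^2\kappa^2\,\mathcal D(\bv).$$
Hence $\Re H$ is positive definite, $\int e^Q\,d\bv\neq0$, and
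$\|H^{-1}\|\le Cn^2\kappa^2$.

The first and last summands of $\mathcal D$ show that
$\|v_1\|^2+\|v_{n-1}\|^2\le C\mathcal D(\bv)$. For the critical point
$\bv_*=H^{-1}\mathbf l(z)$ we therefore have
$$c\,\mathcal D(\bv_*)\le\big|\bar\bv_*^{\,t}\,\mathbf l(z)\big|
\le CR\,\mathcal D(\bv_*)^{1/2},\qquad\text{so that}\qquad
\|\bv_*\|\le Cn\kappa R .$$

By Wick's formula, the normalized Gaussian integral of a monomial of degree $p$ in
$\bv$ is a sum over the partial pairings of its $p$ factors. Each pair contributes
an entry of $H^{-1}$, and each unpaired factor an entry of $\bv_*$. The result is
a polynomial in $z$ of degree $\le p$ and parity $p$, bounded by
$C_p(n\kappa R)^p$. Thus $b_l$ has the stated degree and parity,
$b_0=\varrho_{\tau_0}(m)$, and
$$|b_l(z)|\le C_l\,n^l\,(n\kappa R)^{3l}\le C_l\Lambda^l.$$

\medskip\noindent\emph{Step 4: the leading term.}
The function $\mathcal Z$ depends neither on $k$ nor on $\brho$. To identify it,
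take $\brho=1$, fix $(x,\tau_0,z)$, and let $k\to+\infty$. A fixed segment has
some type, by Remark \ref{rem:kappa}, so (\ref{eq:prelim}) applies. Comparing it
with Theorem \ref{thm:clf} and Lemma \ref{lem:phase}(b) at time $\tau_0$, we find
the identity
$$\mathcal Z(z)=\fa(\tau_0,m)\,e^{\Gamma(z)}.$$

Return to the range (\ref{eq:range}). There
$|\fa(\tau_0,m)|\ge e^{-C\tau_0}\ge k^{-CB}$. If $l_0$ is large enough, the
remainder in (\ref{eq:prelim}) is therefore $|\fa(\tau_0,m)|\,O(k^{-N'})$. The
terms $h^lb_l$ with $N\le l<l_0$ add up to $O(h^N\Lambda^N)$. This proves
(\ref{eq:main}).
\end{proof}

\section{The range of validity in time}

Let us say that the expansion holds \emph{in the range $(B,\gamma)$} if, for some
$\delta>0$, formula (\ref{eq:main}) holds with $k^{-1/2}\Lambda=O(k^{-\delta})$,
uniformly for $0\le\tau_0\le B\log k$ and $\|z\|=O(k^\gamma)$. Here $B>0$ and
$\gamma\ge0$. Negative times are covered by changing the sign of $\mathbf f$.

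\subsection{Regular orbits}

\begin{defn}
A point $m$ is \emph{(Lyapunov) regular} if $T_mM$ has a basis $(\xi_i)$ whose
exponents $\chi_i=\limsup_{t\to+\infty}t^{-1}\log\|D(t,0)\xi_i\|$ add up to zero.
We then set $\lambda(m)=\max_i|\chi_i|$.
\end{defn}

Since the flow is symplectic, this is the usual forward regularity, and
$\lambda(m)$ is the top Lyapunov exponent. Equilibria and periodic points are
regular. By Oseledets' theorem \cite{os}, so is almost every point for any
invariant probability measure, in particular for the normalized volume.

\begin{thm}\label{thm:regular}
At a regular point $m$, the expansion holds in the range $(B,\gamma)$ whenever
$$\gamma<\tfrac16\qquad\text{and}\qquad B\,\lambda(m)+2\gamma<1 .$$
\end{thm}

For instance, the window $k^{1/9}$ of \cite{pao} is kept for $B\lambda(m)<7/9$. If
$\lambda(m)=0$, then $B$ is arbitrary.

\begin{proof}
Let $\xi_i(t)=D(t,0)\xi_i$, and let $\xi_i^*(t)$ be the dual basis. Fix $\eta>0$.
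Then $\|\xi_i(t)\|\le C_\eta e^{(\chi_i+\eta)t}$ for $t\ge0$. The volume spanned
by the $\xi_i(t)$ is constant, so Cramer's rule and Hadamard's inequality give
$$\|\xi_i^*(t)\|\le C\prod_{l\ne i}\|\xi_l(t)\|
\le C_\eta\,e^{(-\chi_i+(2d-1)\eta)t}.$$
Hence, for $0\le t,t'\le\tau_0$,
\begin{equation}\label{eq:tempered}
\|\xi_i(t)\|\,\|\xi_i^*(t')\|\le C_\eta\,e^{2d\eta\tau_0}\,e^{\chi_i(t-t')}.
\end{equation}
As $D(t,t')=\sum_i\xi_i(t)\otimes\xi_i^*(t')$, we get (\ref{eq:type1}) with
$\lambda=\lambda(m)$ and $K=2d\,C_\eta e^{2d\eta\tau_0}$.

To prove (\ref{eq:type2}), compute the component of $v_j$ along $\xi_i(t_j)$ from
(\ref{eq:duhamel}). Use the first expression if $\chi_i\le0$, and the second if
$\chi_i>0$. In both cases every factor $e^{\chi_i(t-t')}$ arising from
(\ref{eq:tempered}) is at most $1$. So (\ref{eq:type2}) holds with $\kappa=K$.

In the range $(B,\gamma)$ it follows that
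$$\kappa R=O\big(k^{\gamma+2d\eta B}\big),\qquad
K(K+\kappa)Re^{\lambda\tau_0/2}=O\big(k^{\gamma+B\lambda(m)/2+4d\eta B}\big).$$
For small $\eta$ and $\epsilon$, Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Uniform asymptotics}

By subadditivity, we may define
$$\lambda_{\max}=\lambda_{\max}(f)
=\lim_{t\to+\infty}\frac1t\log\sup_M\|d\phi^M_t\|
=\inf_{t>0}\frac1t\log\sup_M\|d\phi^M_t\|.$$

\begin{cor}\label{cor:uniform}
If $B\lambda_{\max}+2\gamma<1/3$, the expansion holds in the range $(B,\gamma)$
uniformly in $x\in X$.
\end{cor}

\begin{proof}
Choose $\lambda>\lambda_{\max}$ with $B\lambda+2\gamma<1/3$. A symplectic matrix
and its inverse have the same norm, so (\ref{eq:type1}) holds for all segments
with a fixed $K$. With $\kappa$ as in Remark \ref{rem:kappa}, the last two
quantities in (\ref{eq:range}) are $O(k^{\gamma+B\lambda/2})$ and
$O(k^{\gamma+B\lambda})$.
\end{proof}

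Both optimality statements are based on one Hamiltonian.

\begin{exmp}\label{ex:g}
Give $\mathbb P^1$ the bundle $\mathcal O(1)$ with its Fubini-Study metric.
Identify $\mathbb P^1$ with the sphere $r_1^2+r_2^2+r_3^2=1$, and let
$$g=r_3+r_1^2-1.$$
This is a Morse function. It has a minimum of value $-2$, two maxima of value
$1/4$, and a saddle $o=(0,0,1)$ of value $0$. The level $g=0$ consists of $o$ and
two homoclinic orbits. We denote by $\pm\lambda_o$, with $\lambda_o>0$, the
eigenvalues of the linearization of $\upsilon_g$ at $o$.
\end{exmp}

\begin{prop}\label{prop:sharp3}
For every $c_0>1/3$ there is a Hamiltonian on $\mathbb P^1\times\mathbb P^1$, with
$\lambda_{\max}>0$, that has the following property. Take $\brho=1$. There is no
$\delta>0$ such that the leading term of (\ref{eq:main}) has relative error
$O(k^{-\delta})$ uniformly for $x\in X$, $\|z\|\le1$ and
$0\le\tau_0\le c_0\lambda_{\max}^{-1}\log k$.
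\end{prop}

\begin{proof}
We produce orbit segments along which the first derivative of the flow is bounded
while the second is large, and deduce that $b_1$ is large.

Let $q_t$ be a homoclinic orbit of $g$. Then
$\|\dot q_t\|\asymp e^{-\lambda_o|t|}$. Since $q_t\to o$ exponentially, Gronwall's
inequality shows that all solutions of the linearized equation are
$O(e^{\lambda_o|t|})$. Choose a solution $\xi$ with $\omega(\dot q,\xi)=1$. Then
$D(t,t')v=\omega(v,\xi(t'))\,\dot q_t+\omega(\dot q_{t'},v)\,\xi(t)$, whence
\begin{equation}\label{eq:homoclinic}
\|D(t,t')\|\le C\,e^{\lambda_o\left||t|-|t'|\right|}\qquad(t,t'\in\R).
\end{equation}

On the product, let $f_0(p,p')=g(p)+g(p')$. The bound (\ref{eq:homoclinic}) holds
along the orbit $\mathbf q_t=(q_t,q_t)$, and $Y(t)=(\dot q_t,-\dot q_t)$ solves
the linearized equation. Near $\mathbf q_0$, choose a function $l$ that vanishes
on the diagonal and has $dl(Y(0))>0$. Let $b=\chi\,l^3$, where $\chi\ge0$ is a
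bump function at $\mathbf q_0$ with small support. Then $b$ vanishes to third
order along the orbit, and $\int d^3b(Y,Y,Y)\,dt>0$. In particular, the orbit and
its linearization are the same for $f_\eta=f_0+\eta b$ as for $f_0$.

By \cite{sch}, $\lambda_{\max}$ is the supremum of the top Lyapunov exponents of
the ergodic measures. The ergodic measures of $g$ live on equilibria and periodic
orbits, and only $o$ has a nonzero exponent. Hence
$\lambda_{\max}(f_0)=\lambda_{\max}(g)=\lambda_o$. Moreover
$\lambda_{\max}(f_\eta)\ge\lambda_o$, and $\lambda_{\max}(f_\eta)$ is upper
semicontinuous in $\eta$, being an infimum of continuous functions. Fix $\eta>0$
with $\lambda_{\max}(f_\eta)\le3c_0\lambda_o$.

Take $m=\mathbf q_{-T}$ and $\tau_0=2T$. For the flow of $f_\eta$, write
$$(m+u)_{\tau_0}=m_{\tau_0}+\big(Au+\Phi_\eta(u)+O(3)\big),$$
with $\Phi_\eta$ quadratic, and define $\Phi_0$ likewise. By
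(\ref{eq:homoclinic}), $A$ is bounded independently of $T$. Transport the curve
$r\mapsto m+rY(-T)$ by the two flows. The difference $W(t)$ of the second
derivatives at $r=0$ is a vector field along the orbit. It solves the linearized
equation with source $-\eta\,d^2\upsilon_b(Y,Y)$, and $W(-T)=0$. Therefore
$$\omega\big(W(T),Y(T)\big)=-\frac\eta2\int_{-T}^Td^3b(Y,Y,Y)\,dt,$$
which is a nonzero constant for large $T$. Since
$W(T)=2(\Phi_\eta-\Phi_0)(Y(-T))$ and $\|Y(\pm T)\|\le Ce^{-\lambda_oT}$, we get
$\|\Phi_\eta-\Phi_0\|\ge ce^{3\lambda_oT}$. So for one of $f_0$ and $f_\eta$, the
quadratic term $\Phi$ satisfies $\|\Phi\|\ge ce^{3\lambda_oT}$ along a sequence
$T\to+\infty$. We choose this Hamiltonian.

Let $\ell^{(3)}$ be the cubic Taylor term of $\ell_{\tau_0}$ in (\ref{eq:ell}). As
$|\cE_{\tau_0}|$ is maximal on the graph, $\partial_w\Re\ell_{\tau_0}$ vanishes
there. The terms of order two in this identity are
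$$\big(\partial_w^2\Re\cS_A\big)\,\Phi(u)+\partial_w\Re\ell^{(3)}(u,Au)=0 .$$
By (\ref{eq:ReS}) and the boundedness of $A$, this gives
$\|\ell^{(3)}\|\ge c\|\Phi\|$. Comparing (\ref{eq:main}) with (\ref{eq:clf}) at
fixed $\tau_0$ shows that $\ell^{(3)}$ is the cubic part of $b_1(u,w,0)$. Hence
$|b_1(z)|\ge ce^{3\lambda_oT}$ for some $z$ with $\|z\|\le1$.

Given $\delta'\in(0,1/2)$, let $k$ be the least integer with
$k^{1/2-\delta'}\ge e^{3\lambda_oT}$. Then
$\tau_0\le(3\lambda_o)^{-1}\log k\le c_0\lambda_{\max}^{-1}\log k$. The segment
has type $(C,\lambda_o,Ce^{\lambda_oT})$, so Theorem \ref{thm:main} applies. With
$N=2$, it shows that the relative error of the leading term is at least
$ck^{-\delta'}-O(k^{-2\delta'}\log^8k)$. Since $\delta'$ is arbitrarily small, the
Proposition follows.
\end{proof}

\part{Trace scaling asymptotics}

\section{The trace near a very clean period}

\subsection{Very clean periods}

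\begin{defn}[\cite{pao}]
A time $\tau_0$ is a \emph{very clean period} if the fixed locus of
$\phi^M_{\tau_0}$ is a symplectic submanifold whose tangent space at each point
$p$ is $\ker(d_p\phi^M_{\tau_0}-I)$.
\end{defn}

The time $0$ is always a very clean period. Let $F$ be a connected component of
the fixed locus, of dimension $2d_F$ and codimension $2c_F$. The symplectic
complement $N_p$ of $T_pF$ is invariant under $A=d_p\phi^M_{-\tau_0}$, and $A-I$
is invertible on it. The flow preserves $F$, so $\upsilon_f$ is tangent to $F$.
Over $F$ we have $x_{\tau_0}=h_F\cdot x$, where $h_F\in S^1$ is constant because
$\phi^X$ preserves $\alpha$. We use the symplectic volumes
$\dV_F=\omega^{d_F}/d_F!$ on $F$ and $dv=\omega^{c_F}/c_F!$ on $N_p$.

\subsection{A formula of Kirillov type}

For a holomorphic flow, the character of the natural action on holomorphic
sections is an integral over the fixed locus, by the Kirillov formula
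(\cite{bv}, \cite{bg}; see the introduction of \cite{ioos}). The next theorem is
an asymptotic counterpart for arbitrary smooth Hamiltonians. Its point is that the
phase is exactly $sf$, while the amplitude is a symbol that is smooth across
$s=0$.

\begin{thm}\label{thm:trace}
Let $\tau_0$ be a very clean period. There are $s_0>0$ and symbols $\mathbf b_F$
on $[-s_0,s_0]\times F$ such that, uniformly for $|s|\le s_0$,
$$\tr(U_{\tau_0+s,k})=\sum_Fh_F^k\left(\frac k\pi\right)^{d_F}
\int_Fe^{iksf(p)}\,\mathbf b_F(s,p,1/k)\,\dV_F(p)+O(k^{-\infty}).$$
Furthermore,
\begin{equation}\label{eq:b0}
\mathbf b_F(0,p,0)=\frac{\varrho_{\tau_0}(p)\,\fa(\tau_0,p)}{\pi^{c_F}}
\int_{N_p}e^{\cS_{\tau_0,p}(v,v)}\,dv .
\end{equation}
\end{thm}

\begin{proof}
By cyclicity of the trace,
\begin{equation}\label{eq:trace}
\tr(U_{\tau_0+s,k})=\int_M\brho(\tau_0+s,m,1/k)\,P_{\tau_0+s,k}(x,x)\,\dV_M(m).
\end{equation}
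Outside a given neighborhood of the fixed locus, the integrand is
$O(k^{-\infty})$ for small $s$, by Lemma \ref{lem:phase}(a). Using a partition of
unity, it suffices to treat the integral $I$ obtained by inserting in
(\ref{eq:trace}) a cut-off $\chi$ supported in a small neighborhood of a point of
$F$.

\medskip\noindent\emph{Step 1: the phase.}
Choose Darboux coordinates $p\in\R^{2d_F}$ on $F$, a symplectic trivialization
$N_p\cong\R^{2c_F}$, and a local section $x=x(p)$ of $X$. Then
$(p,v)\mapsto\pi(x+v)$ is a chart of $M$, in which $\dV_M=dp\,dv$ along $v=0$.
Write $f(p)$ for the restriction of $f$ to $F$, and put $\eta=s\nabla f(p)$.
Because $\upsilon_f$ is tangent to the symplectic submanifold $F$, the vector
$\xi=s\upsilon_f(p)$ is the image of $\eta$ under an isomorphism
$\R^{2d_F}\to T_pF$ that is smooth in $p$. So Lemma \ref{lem:phase}(b) gives
$$\cE_{\tau_0+s}(x+v,x+v)
=h_F\exp\Big(isf(p)-\tfrac12\,G_{s,p,v}(\eta,v)\Big),$$
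where $G_{s,p,v}$ is a quadratic form on $\R^{2d_F}\times\R^{2c_F}$ with smooth
coefficients, and $G_{0,p,0}(\eta,v)=-2\Gamma_A(v,v,\xi)$. By (\ref{eq:ReS}),
$$\Re G_{0,p,0}(\eta,v)\ge c\,\|(A-I)v-\xi\|^2\ge c'\left(\|\eta\|^2+\|v\|^2\right),$$
since $(A-I)v\in N_p$ and $\xi\in T_pF$. Hence $\Re G_{s,p,v}$ is uniformly
positive definite, if $s_0$ and the support of $\chi$ are small.

\medskip\noindent\emph{Step 2: linearization in $\eta$.}
We use the Hubbard-Stratonovich device of writing a Gaussian as a Fourier
integral. Let $G(\eta,v)=\eta^tG_1\eta+2\eta^tG_2v+v^tG_3v$ have positive definite
real part. Fourier inversion in $\eta$ gives
\begin{equation}\label{eq:HS}
e^{-\frac k2G(\eta,v)}=\left(\frac k{2\pi}\right)^{d_F}(\det G_1)^{-1/2}
\int_{\R^{2d_F}}e^{ik\,\eta\cdot y-\frac k2\widehat G(y,v)}\,dy,
\end{equation}
where $\widehat G(y,v)=(y-iG_2v)^tG_1^{-1}(y-iG_2v)+v^tG_3v$. Up to a constant,
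$e^{-\widehat G/2}$ is a partial Fourier transform of the Schwartz function
$e^{-G/2}$. It is thus a Schwartz function, and so $\Re\widehat G$ is positive
definite.

Apply (\ref{eq:HS}) for each $(s,p,v)$, with $G=G_{s,p,v}$ and
$\eta=s\nabla f(p)$. By compactness, $\Re\widehat G_{s,p,v}$ is uniformly positive
definite. At the cost of $O(k^{-\infty})$, we may then insert a cut-off in $y$
with small support, equal to $1$ near $0$.

\medskip\noindent\emph{Step 3: translation along $F$.}
Put $q=p+y$. By Taylor's formula,
$$sf(p)+\eta\cdot y=sf(q)-s\,r(q,y),$$
where $r$ is real and vanishes to second order at $y=0$. Taking $(q,y,v)$ as
variables, we obtain, up to $O(k^{-\infty})$,
$$I=h_F^k\left(\frac k\pi\right)^d\left(\frac k{2\pi}\right)^{d_F}
\int e^{iksf(q)}\left[\iint e^{ik\Psi_{s,q}(y,v)}\,
\mathcal C(s,q,y,v,1/k)\,dy\,dv\right]dq .$$
Here $\mathcal C$ is a symbol, compactly supported in $(q,y,v)$, and
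$$\Psi_{s,q}(y,v)=\tfrac i2\,\widehat G_{s,q-y,v}(y,v)-s\,r(q,y).$$
For every $(s,q)$, this phase vanishes to second order at the origin of $\R^{2d}$,
and $\Im\Psi_{s,q}\ge c(\|y\|^2+\|v\|^2)$. Only a small neighborhood of the origin
contributes, and there the origin is the unique critical point and is
nondegenerate. By the stationary phase theorem \cite[Theorem 7.7.5]{hor}, the
bracket has a uniform asymptotic expansion $\sum_{j\ge0}k^{-d-j}c_j(s,q)$, with
smooth coefficients supported in a fixed compact set. This is the asserted form of
$I$.

At $s=0$, the leading coefficient is obtained by freezing $\mathcal C$ and the
coefficients of $\widehat G$ at $y=v=0$. Then (\ref{eq:HS}) with $\eta=0$
evaluates the integral in $y$, and leaves
$$\chi(q)\,\varrho_{\tau_0}(q)\,\fa(\tau_0,q)\int_{N_q}e^{k\cS_{\tau_0,q}(v,v)}\,dv.$$
Rescaling $v$ and summing over the partition of unity proves (\ref{eq:b0}).
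\end{proof}

\section{Consequences of the trace formula}

\subsection{Morse-Bott periods and critical levels}

Suppose that $f|_F$ is Morse-Bott for every $F$. For a critical component
$S\subseteq F$, let $2d_S$ be its dimension and $\sigma_S$ the signature of the
transverse Hessian. Let $\mu_S$ be the quotient of $\dV_F$ by the density that
this Hessian defines on the normal bundle of $S$. Stationary phase in Theorem
\ref{thm:trace}, with large parameter $k|s|$, gives the following.

\begin{cor}\label{cor:MB}
There are symbols $\cA_{S,r}$ on $[-s_0,s_0]$, with
$\cA_{S,0}=\int_S\mathbf b_F\,d\mu_S$, such that for every $N$, uniformly for
$1/k\le|s|\le s_0$,
\begin{multline*}
\tr(U_{\tau_0+s,k})=\sum_F\sum_{S\subseteq F}h_F^k\left(\frac k\pi\right)^{d_F}
\left(\frac{2\pi}{k|s|}\right)^{d_F-d_S}
e^{iksf(S)+\frac{i\pi}4\sigma_S\,\mathrm{sgn}(s)}\\
\cdot\left[\sum_{r<N}(ks)^{-r}\,\cA_{S,r}(s,1/k)+O\left(|ks|^{-N}\right)\right].
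\end{multline*}
\end{cor}

With $s=\tau/\sqrt k$, this is an asymptotic expansion for
$k^{-1/2}\ll|\tau|\le s_0k^{1/2}$. The range in \cite[Theorem 5.1]{pao} is
$k^{-1/9}\lesssim|\tau|\lesssim k^{1/9}$; for $\tau_0=0$ and fixed $\tau\ne0$, see
also \cite{zz2}.

Without any hypothesis on the critical points, we may instead integrate Theorem
\ref{thm:trace} in time.

\begin{cor}
Let $\tau_0$ be a very clean period, $\brho=1$, and
$\chi(\sigma)=\int\varphi(t)e^{it\sigma}dt$ with
$\varphi\in\mathcal C_0^\infty(\tau_0-s_0,\tau_0+s_0)$. Uniformly in $E\in\R$, and
up to $O(k^{-\infty})$,
$$\tr\,\chi\big(k(T_k-E)\big)=e^{-ik\tau_0E}\sum_Fh_F^k\left(\frac k\pi\right)^{d_F}
\int_F\chi_F\big(k(f(p)-E),p,1/k\big)\,\dV_F(p),$$
where
$\chi_F(\sigma,p,\hbar)=\int\varphi(\tau_0+s)\,\mathbf b_F(s,p,\hbar)\,e^{is\sigma}\,ds$.
\end{cor}

For pseudodifferential operators, trace formulae at a critical level were obtained
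for particular classes of singularities in \cite{bpu}, \cite{ca1}, \cite{ca2}. The
last two papers also treat certain periods that are not clean, which we do not.

\subsection{Optimality of the Ehrenfest time}

We return to Example \ref{ex:g}. The saddle $o$ is regular, with
$\lambda(o)=\lambda_o$. A wave packet at $o$ is expected to come back along the
homoclinic loops; such returns were studied for Schr\"odinger operators by Paul
\cite{paul}. We avoid following the packet, and count eigenvalues instead. Their
logarithmic density at a saddle level is familiar from \cite{cp} and \cite{bpu}.

\begin{prop}\label{prop:sharp1}
Let $T_k=\Pi_k\,g\,\Pi_k$ on $\mathbb P^1$, and let $\pi(x)=o$. If $B\lambda_o>1$,
then
$$\lim_{k\to+\infty}\ \sup_{0\le t\le B\log k}\
\frac{|P_{t,k}(x,x_t)|}{k\,|\fa(t,o)|}=+\infty .$$
In particular, the constant $1$ in Theorem \ref{thm:regular} cannot be increased.
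\end{prop}

\begin{proof}
Here $X=S^3\subseteq\C^2$, and $x_t=x$ because $g(o)=0$. We may assume that
$\iota(z_0,z_1)=(z_0,-z_1)$ fixes $x$. It covers the half-turn about the
$r_3$-axis, so $\iota^*$ commutes with $T_k$. Choose
$\varphi\in\mathcal C_0^\infty(\R)$, with small support and $\varphi(0)=1$, such
that $\chi(E)=\int\varphi(s)e^{isE}ds\ge0$. Let $\Sigma_k$ be the sum of $\chi(E)$
over the eigenvalues $E$ of $kT_k$ on the $\iota$-invariant sections. Thus
$$\Sigma_k=\frac12\int\varphi(s)\,
\big[\tr(P_{s,k})+\tr(\iota^*P_{s,k})\big]\,ds .$$

We first compute $\Sigma_k$. The poles are equilibria and are the only fixed
points of the half-turn. So, for small $s$, the distance from $(\iota m)_s$ to $m$
is at least the distance from $m$ to the poles. Lemma \ref{lem:phase}(a) then
gives $\tr(\iota^*P_{s,k})=O(1)$. Since $\tr(P_{s,k})=O(k)$, the interval
$|s|\le1/k$ contributes $O(1)$.

For $|s|\ge1/k$ we use Corollary \ref{cor:MB} with $\tau_0=0$, for which $h_M=1$
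and $\mathbf b_M(0,\cdot,0)=1$. In Darboux coordinates for $\omega$, the Hessian
of $g$ at $o$ has determinant $-4\lambda_o^2$. Hence
$$\tr(P_{s,k})=\frac1{\lambda_o|s|}+\sum_{p\ne o}c_p^\pm\,\frac{e^{iksg(p)}}{|s|}
+O\Big(1+\frac1{ks^2}\Big),$$
where $p$ runs over the other critical points and $\pm$ is the sign of $s$. As
$g(p)\neq0$, an integration by parts shows that these points contribute $O(1)$ to
$\Sigma_k$. So does the remainder. Therefore
\begin{equation}\label{eq:count}
\Sigma_k=\lambda_o^{-1}\log k+O(1).
\end{equation}

Now suppose that the supremum in the statement stays bounded along a sequence of
$k$, to which we restrict. Let $\mu_k$ be the spectral measure of $kT_k$ in the
unit vector proportional to $\Pi_k(\cdot,x)$. This vector is $\iota$-invariant, so
the atoms of $\mu_k$ are among the eigenvalues counted by $\Sigma_k$. By Theorem
\ref{thm:clf}, for each $t$,
$$\widehat\mu_k(t):=\int e^{itE}\,d\mu_k(E)
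=\frac{P_{t,k}(x,x)}{\Pi_k(x,x)}\longrightarrow\fa(t,o),\qquad
|\fa(t,o)|\le\sqrt2\,e^{-\lambda_o|t|/2}.$$
By L\'evy's theorem, $\mu_k$ converges weakly to a probability measure
$\psi(E)\,dE$. The exponential bound makes $\psi$ real analytic, so $\psi>0$
almost everywhere.

Put $\Theta=B\log k$. By our assumption,
$|\widehat\mu_k(t)|\le Ce^{-\lambda_o|t|/2}$ for $|t|\le\Theta$. Positivity of the
Fej\'er kernel and dominated convergence give, uniformly in $E$,
$$\mu_k(\{E\})\le\frac1\Theta\int_{-\Theta}^\Theta\Big(1-\frac{|t|}\Theta\Big)
\widehat\mu_k(t)\,e^{-itE}\,dt=\frac{2\pi}\Theta\big(\psi(E)+o(1)\big).$$
Thus, for any $\eta>0$ and all large $k$,
$$\frac{\Sigma_k}\Theta\ge\frac1{2\pi}\int\frac{\chi}{\psi+\eta}\,d\mu_k .$$
Let $k\to+\infty$ and then $\eta\to0$. The right side tends to
$\frac1{2\pi}\int\chi\,dE=\varphi(0)=1$. By (\ref{eq:count}), this forces
$B\lambda_o\le1$, a contradiction.
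\end{proof}

\end{document}
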